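# Extremal current principle and hierarchy of boundary driven phase transitions for any number of species

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study the stationary hydrodynamic equations of driven systems with $K$ conserved species between two reservoirs, in the limit of small viscosity. Popkov and Salerno proposed a hierarchy of boundary driven phase transitions for such systems, on heuristic and numerical grounds. We prove a corrected hierarchy along general continuous paths of reservoir densities, with no restriction on amplitude. For nearby reservoirs we prove uniqueness of the stationary state and an extremal current principle, for every $K$, a general flux and a general diffusion matrix. Near a genuinely nonlinear point this determines the whole phase diagram. The order of the transition on a short minimal path is decided by a null vector that depends on the diffusion matrix. In the two-chain model, the two propositions of Popkov and Salerno hold with their conclusions interchanged on an open set of paths. For that model we also prove uniqueness for arbitrary reservoir densities.

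## I. Introduction

A driven particle system can change its bulk state abruptly when only the densities of its reservoirs are varied [1]. With one conserved species, these boundary driven phase transitions (BDPTs) obey the extremal current principle [1,2], which is a theorem for a class of attractive systems [3]. The principle has been extended to lanes that exchange particles, where there is still only one conservation law [4].

For $K$ conserved species, Popkov and Salerno [5], building on [6], proposed a hierarchy of BDPTs with one level for each characteristic speed. They carried both reservoirs from a domain where the $p$-th speed is positive to a neighbouring domain where it is negative. On a *Ph1 path* the right reservoir is moved first, and on a *Ph2 path* the left one. They asserted that every Ph1 path shows a first order transition and every Ph2 path two second order transitions. They left open the structure of the phase diagram near the points where these transitions merge.

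Cantini and Zahra [7] later proposed to read the bulk state from a Riemann problem. Their heuristic argument assumes Riemann invariants and a diffusion matrix that commutes with the flux Jacobian. Schütz and Zahra [8] used this rule to obtain $2K+1$ phases for a particle-exchange process. On the rigorous side, Melinand and Zumbrun [9] proved existence and local uniqueness of almost constant stationary solutions at fixed viscosity. They described the small viscosity limit for scalar laws and isentropic gases, and posed its description for general systems as an open problem.

The aim of this paper is to establish the hierarchy and the selection rule without Riemann invariants or any commutation assumption. We obtain four results.

1. The hierarchy holds, in a corrected form, along continuous paths of any size (Proposition I).
2. For nearby reservoirs the stationary state is unique, uniformly in the viscosity, and is selected by an extremal current principle (Proposition II).
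3. An explicit sign decides which transitions a short minimal path shows. The rule of [5] fails for one of the two signs (Proposition III).
4. The assumptions hold for a multi-lane model with any $K$. For two lanes the state is unique at all densities, and the failure just mentioned occurs (Proposition IV).

Several tools are borrowed. Entropy and degree theory were combined for this boundary value problem in [9,10]. Center manifolds were used for shock profiles in [11] and for boundary layers in [12]. The dependence of boundary layers on the diffusion matrix is known from [6,12,13]. Limits of profiles are treated like the broken trajectories of Morse theory [14].

Our statements concern time-independent solutions of the hydrodynamic equations used in [5]. We do not derive these equations from a lattice model or prove dynamical stability.

The paper is organized as follows. Section II defines the models. Sections III and IV state the hierarchy and apply it to minimal paths. Sections V–VII give the mechanisms behind it and prove Propositions I and II. Section VIII treats the multi-lane model, and Sec. IX concludes.

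## II. Multi-species models and their stationary states

The densities $u=(u_1,\dots,u_K)$ take values in a convex open region $\Omega$ and obey

$$\partial_tu+\partial_xj(u)=\varepsilon\,\partial_x\big(B(u)\partial_xu\big),\qquad u(0)=u_L,\quad u(1)=u_R. \tag{1}$$

We fix a compact set $Q\subset\Omega$ with the boundary data in its interior. All solutions are understood to lie in $Q$. We make two assumptions.

**(A1)** The flux $j$ is analytic and takes each value at finitely many points of $Q$. Its Jacobian $A=Dj$ has distinct real eigenvalues $c_1<\dots<c_K$.

**(A2)** The matrix $B$ is smooth. There is a smooth entropy $\eta$ with Hessian $S>0$ such that $SA$ is symmetric and $SB+B^{T}S>0$.

The symmetry in (A2) is the Onsager relation of lattice gases [15], and the inequality is positivity of entropy production. We write $G_p$ for the domain where $p$ speeds are negative and the others positive, and $\Sigma_p=\{c_p=0\}$. By (A1), $\det A\not\equiv0$, so $\Sigma_p$ has dimension at most $K-1$.

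Put $y=x/\varepsilon$ and $T=1/\varepsilon\ge1$. A stationary solution of (1), called a *profile*, satisfies

$$\dot u=F_J(u):=B(u)^{-1}\big(j(u)-J\big),\qquad u(0)=u_L,\quad u(T)=u_R, \tag{2}$$

where the current $J\in\mathbb R^K$ is unknown. A set of boundary data is *confined* if no profile with these data touches $\partial Q$. This will turn out to be automatic for nearby reservoirs, and to hold for all data in the multi-lane model.

The limits of profiles are chains. A *chain* with current $J$ is a curve from $u_L$ to $u_R$ made of finitely many orbit pieces of $F_J$, followed in the direction of the flow, and of at least one zero of $F_J$. These zeros are its *plateaus*. The first and last orbit pieces are boundary layers, and the others are standing shocks.

A *state* is a triple $(u_L,u_R,J)$ for which a chain exists. Its plateaus are those of all its chains. If there is only one, it is the bulk density.

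We need the following known fact (cf. [9,11]).

**Lemma 1.** *The matrix $B^{-1}A$ has no nonzero imaginary eigenvalue. It has as many eigenvalues with negative, zero and positive real part as $A$.*

*Proof.* Write $B^{-1}A=P^{-1}H$ with $P=SB$ and $H=SA$. If $Hv=i\tau Pv$ with $\tau$ real, then $\tau\,\mathrm{Re}(v^*Pv)=0$, so $\tau=0$. A Jordan block at zero would give $Hr=0$ and $Hw=Pr$, hence $r^TPr=0$, which is impossible. Both arguments remain valid as $P$ is deformed linearly to $S$, so the three numbers do not change. ∎

At a point $u_0\in\Sigma_p$, let $r$ span $\ker A$ and define the row vectors

$$m=\frac{r^TS}{r^TSBr},\qquad \ell=mB. \tag{3}$$

Then $mA=0$, $mr>0$ and $\ell r=1$. The spectral projections of $B^{-1}A$ at $u_0$ are the stable one $\Pi^-$ of rank $p-1$, the unstable one $\Pi^+$ of rank $K-p$, and $\Pi^0=r\ell$.

## III. Hierarchy of BDPTs and selection of the bulk density

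A *coexistence state of type $p$* has two distinct plateaus $e,e'$ with $c_p(e)\ge0\ge c_p(e')$. Two bulk densities then carry the same currents, as at a first order transition.

A *pinned state of type $p$* has a single plateau, which lies on $\Sigma_p$. It is a *pinning* state if it is a limit of states all of whose plateaus have $c_p>0$. It is a *depinning* state if the same holds with $c_p<0$. These are the continuous transitions.

**Proposition I.** *Let $\Gamma(s)$, $0\le s\le1$, be a confined continuous path of boundary data. Suppose that $u_L=u_R\in G_0$ at $s=0$ and $u_L=u_R\in G_K$ at $s=1$. Then profiles exist all along $\Gamma$. There is a compact connected set $\mathcal C$ of states over $\Gamma$, all limits of profiles, which joins the initial state to the final one. For each $p=1,\dots,K$, the set $\mathcal C$ contains*

*(a) a coexistence state of type $p$, or*

*(b) a connected set of pinned states of type $p$ that includes a pinning and a depinning state.*

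*The two states in (b) are distinct unless $\Gamma$ meets a set $\mathcal T_p$ of dimension at most $2K-2$ in the $2K$-dimensional parameter space.*

Let $Z$ be the number of indices for which (a) holds. A path avoiding the sets $\mathcal T_p$ thus meets at least $2(K-Z)$ continuous transitions. If each coexistence state has just two plateaus, in neighbouring domains, the path also meets at least $Z$ discontinuous ones. Section VIII shows that this last proviso is needed.

Proposition I does not require uniqueness, so it allows hysteresis. For nearby reservoirs we can say much more. Below, $\delta$ is the distance of $(u_L,u_R)$ from $(u_0,u_0)$.

**Proposition II.** *Each interior point $u_0$ of $Q$ has a neighbourhood $V$, independent of $\varepsilon$, with the following properties for $u_L,u_R\in V$.*

*(i) There is exactly one state, and its current is Lipschitz in $(u_L,u_R)$. For $\varepsilon\le\varepsilon_0(V)$ there is exactly one profile. As $\varepsilon\to0$ its current converges to that of the state, and its distance from the set of plateaus tends to zero in $L^1(0,1)$. If no speed vanishes at $u_0$, there is a single plateau.*

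*(ii) Let $u_0\in\Sigma_p$. There are a curve $e(t)$ of densities and numbers $t_L,t_R$, all $C^2$ in the boundary data, such that with $\phi(t)=m\,j(e(t))$*

$$mJ=\begin{cases}\max_{[t_R,t_L]}\phi,& t_R\le t_L,\\ \min_{[t_L,t_R]}\phi,& t_L\le t_R.\end{cases} \tag{4}$$

*The plateaus are exactly the points $e(t)$ at which this extremum is attained. The effective reservoir densities $e_L=e(t_L)$ and $e_R=e(t_R)$ satisfy*

$$e_L=u_L+\Pi^-(u_R-u_L)+O(\delta|u_R-u_L|),\qquad e_R=u_R-\Pi^+(u_R-u_L)+O(\delta|u_R-u_L|). \tag{5}$$

*(iii) Suppose also that $u_0$ is genuinely nonlinear, meaning $\nabla c_p\cdot r\ne0$, and normalize $\nabla c_p\cdot r=1$. There are $C^2$ functions*

$$\alpha=c_p(e_L)+O(\delta^2),\qquad \beta=c_p(e_R)+O(\delta^2)$$

*of the boundary data, with independent differentials and equal when $u_L=u_R$. The phase diagram is given exactly by the following table.*

| Region | Plateaus |
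|---|---|
| $\alpha>0,\ \alpha+\beta>0$ | $e_L\in G_{p-1}$ |
| $\beta<0,\ \alpha+\beta<0$ | $e_R\in G_p$ |
| $\alpha\le0\le\beta$ | the point $e(t_0)$ where the curve meets $\Sigma_p$ |
| $\alpha=-\beta>0$ | $e_L$ and $e_R$, joined by a standing shock |

*Moreover,*

$$mJ=\phi(t_0)+\tfrac12(mr)\max(\alpha,-\beta,0)^2. \tag{6}$$

So the phase diagram is locally diffeomorphic to that of the totally asymmetric exclusion process times $\mathbb R^{2K-2}$. The density jumps across the coexistence surface, where the current has a cusp. At the two faces of the pinned phase the density is continuous, and the second derivative of the current jumps. The three surfaces meet on the manifold $\alpha=\beta=0$. This answers the question about triple points left open in [5].

## IV. Minimal paths and the order of the transition

Let $u_0\in\Sigma_p$ be as in Proposition II(iii). Choose vectors $a,d$ with

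$$\nabla c_p\cdot a>0>\nabla c_p\cdot(a+d),$$

and put $u_I=u_0+\delta a$ and $u_F=u_0+\delta(a+d)$. For small $\delta$ the segment from $u_I\in G_{p-1}$ to $u_F\in G_p$ crosses $\Sigma_p$ once, as required in [5]. The minimal paths, with straight steps, are

$$\text{Ph1}:\ (u_I|u_I)\to(u_I|u_F)\to(u_F|u_F),\qquad \text{Ph2}:\ (u_I|u_I)\to(u_F|u_I)\to(u_F|u_F).$$

**Proposition III.** *Let $\ell d\neq0$ and let $\delta$ be small.*

*If $\ell d<0$, the Ph1 path shows exactly one transition, which is of first order. The Ph2 path shows exactly two, both of second order.*

*If $\ell d>0$, the Ph1 path shows exactly two transitions, both of second order. The Ph2 path shows exactly one, which is of first order.*

*Proof.* By (5), the differential of $\beta-\alpha$ at $(u_0,u_0)$ is $\nabla c_p\cdot\Pi^0(du_R-du_L)=\ell(du_R-du_L)$. Since $\beta-\alpha$ vanishes for $u_L=u_R$,

$$\beta-\alpha=\ell(u_R-u_L)+O(\delta|u_R-u_L|).$$

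Except at the endpoints, $u_R-u_L$ is a positive multiple of $d$ on Ph1 and a negative multiple on Ph2. So $\beta-\alpha$ has the sign of $\ell d$ on Ph1 and the opposite sign on Ph2.

Consider any one of $\alpha/\delta$, $\beta/\delta$ and $(\alpha+\beta)/\delta$. As $\delta\to0$ it converges, in $C^1$ on each step, to a continuous function with two affine pieces that starts positive and ends negative. The limit has a single zero, with negative one-sided slopes there. Hence each of the three functions has exactly one zero for small $\delta$.

If $\beta<\alpha$, the path misses the pinned phase and crosses the coexistence surface once. If $\beta>\alpha$, it misses the coexistence surface, enters the pinned phase at $\alpha=0$ and leaves it at $\beta=0$. ∎

Both $\ell$ and $\nabla c_p$ take the value $1$ on $r$. For $K=1$ they therefore coincide, and the rule of [5] is correct. Whenever $\ell\ne\nabla c_p$, there is an open cone of directions with $\nabla c_p\cdot d<0<\ell d$. On these paths, however short, both propositions of [5] fail.

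The locations given in [5] also need correcting. The continuous transitions occur at $\alpha=0$ and $\beta=0$, rather than at $c_p(u_L)=0$ and $c_p(u_R)=0$. By (5), the shift is in general of first order in $u_R-u_L$.

The choice $d=-r$ always gives $\ell d<0$. Suppose that a curve from $G_0$ to $G_K$ crosses each $\Sigma_p$ once, at a genuinely nonlinear point. Move both reservoirs together along it, and pass each crossing by a short Ph1 or Ph2 path with $d=-r$. This realizes all $2^K$ sequences predicted in [5], with exactly $Z$ first order and $2(K-Z)$ second order transitions.

## V. Entropy mechanism underlying the hierarchy

### A. Limits of profiles

By (A2) there is an entropy flux $q$ with $\nabla q=A^T\nabla\eta$. The function $\Lambda_J=\nabla\eta\cdot(j-J)-q$ has gradient $S(j-J)$. Along (2), therefore,

$$\frac{d}{dy}\Lambda_J(u)=\dot u^TSB\dot u\ge c|\dot u|^2. \tag{7}$$

Here and below $c$ and $C$ are positive constants independent of $T$.

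Currents of profiles are bounded. Indeed, $\frac{d}{dy}\nabla\eta(u)=SB^{-1}(j-J)$, and $SB^{-1}$ has positive definite symmetric part. Taking the scalar product with $J$ and integrating gives $cT|J|^2\le C(T+1)|J|$. Now (7) yields

$$\int_0^T|\dot u|^2dy\le C,\qquad \min_y|j(u(y))-J|\le CT^{-1/2}. \tag{8}$$

It also follows from (7) that a profile or chain with $u_L=u_R$ is constant.

**Lemma 2.** *Any sequence of profiles or chains has a subsequence whose currents converge to some $J$ and whose curves, suitably parametrized, converge uniformly. The limit is a point, or a curve of orbit pieces and zeros of $F_J$ along which $\Lambda_J$ increases strictly.*

*For a sequence of chains the limit is a chain, and limits of plateaus are plateaus. For profiles with $T\to\infty$ the limit is a chain, and the profiles spend a bounded $y$-time outside any neighbourhood of its plateaus.*

*Proof.* Pass to a subsequence with $J_n\to J$. Parametrize the $n$-th curve on $[0,1]$ so that $\Lambda_{J_n}$ is affine. Surround the finitely many zeros of $F_J$ by balls of small radius $\rho$, more than $\rho$ apart.

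Outside the balls and for large $n$, (7) gives $|du/d\Lambda|\le C_\rho$. So a sufficiently short parameter interval, uniformly in $n$, has an image of length at most $\rho$ outside the balls. This image meets at most one ball and has diameter at most $4\rho$. The curves are therefore equicontinuous, and a subsequence converges uniformly.

If the total increment of $\Lambda_{J_n}$ tends to zero, the same estimate shows that the limit is a point. Otherwise $\Lambda_J$ increases strictly on the limit, which meets each zero at most once. Away from the zeros the limit solves $du/d\Lambda=F_J/(\nabla\Lambda_J\cdot F_J)$.

Limits of zeros of $F_{J_n}$ are zeros of $F_J$. Finally, outside a neighbourhood of the zeros on the limit curve, the profiles have $|\dot u|\ge c$ for large $n$. By (8) they spend a bounded time there. In particular such a zero exists if $T\to\infty$. ∎

Two consequences will be used. First, the bulk density is continuous at every state with a single plateau. Second, if $u_L$ and $u_R$ are close enough to $u_0$, every profile and chain joining them stays in a prescribed ball around $u_0$. Otherwise the lemma would give a nonconstant closed curve on which $\Lambda_J$ increases.

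### B. Coordinates near a vanishing speed

We use the center-stable and center-unstable manifold theorem, with the strong foliations of these manifolds [16], for (2) extended by $\dot J=0$. By Lemma 1 it gives the following at any $u_0\in\Sigma_p$.

Near $(u_0,j(u_0))$ there are coordinates $(x_-,\xi,x_+)$ for $u$, depending on $J$, of any prescribed finite smoothness. They vanish at the base point, and their $u$-derivative there is $(\Pi^-,\ell,\Pi^+)$. They have three properties.

- The set $\{x_+=0\}$ is locally invariant and contains every forward half-orbit that stays in the neighbourhood. On it, $x_-$ decays exponentially.
- The same holds for $\{x_-=0\}$, backward half-orbits and $x_+$.
- On both sets $\xi$ obeys one and the same scalar equation $\dot\xi=g(\xi,J)$.

Zeros of $F_J$ near $u_0$ lie on the curve $x_-=x_+=0$, as do complete orbits that stay near $u_0$. At such a zero $e$, the number $\partial_\xi g$ is the small eigenvalue of $B^{-1}A$. By Lemma 1 it has the sign of $c_p(e)$.

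For $e\in\Sigma_p$ and $J=j(e)$, let $W^-(e)$ be the strong stable manifold of $e$. It consists of the orbits that enter $\{x_+=0,\ \xi=\xi(e)\}$ and has dimension $p-1$. The strong unstable manifold $W^+(e)$ has dimension $K-p$. Define

$$\mathcal T_p=\bigcup_{e\in\Sigma_p}W^-(e)\times W^+(e).$$

This is a countable union of $C^1$ images of manifolds of dimension at most $(K-1)+(p-1)+(K-p)=2K-2$.

### C. Proof of Proposition I

Fix $T$. Consider the pairs $(s,J)$ for which the orbit from $u_L(s)$ stays in the interior of $Q$ up to time $T$. On this open set define the shooting map $(s,J)\mapsto u(T)-u_R(s)$. Its zeros form a compact set, by confinement and the bound on $J$.

At $s=0$ the only zero is the constant profile. The $J$-derivative there is

$$-\int_0^Te^{yB^{-1}A}\,dy\;B^{-1},$$

which is invertible by Lemma 1. So the Brouwer degree is $\pm1$. The continuation principle of Leray and Schauder [17] then gives a connected set of zeros joining $s=0$ to $s=1$. This argument proves existence along any confined path that starts with $u_L=u_R$.

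Let $\mathcal C$ be a Hausdorff limit of these connected sets along a sequence $T\to\infty$. It is compact and connected. By Lemma 2 its points are states, and it contains the unique states at $s=0$ and $s=1$.

Fix $p$. Let $O_\pm\subset\mathcal C$ consist of the states all of whose plateaus have $\pm c_p>0$. These sets are disjoint, nonempty and, by Lemma 2, relatively open.

Suppose that (a) fails. Then the compact remainder $N=\mathcal C\setminus(O_+\cup O_-)$ consists of pinned states. The boundaries $\partial O_+$ and $\partial O_-$ in $\mathcal C$ lie in $N$, and consist of pinning and depinning states respectively.

If no component of $N$ met both boundaries, Whyburn's lemma [18] would split $N$ into disjoint compact sets $N_\pm\supset\partial O_\pm$. The closed sets $O_+\cup N_+$ and $O_-\cup N_-$ would then disconnect $\mathcal C$. This proves (b).

It remains to locate the pinning states. Let one of them, with plateau $e$, be the limit of states whose first plateaus $e_n$ have $c_p(e_n)>0$. Choose $\tau$ so that the orbit of $u_L$ stays very close to $e$ after time $\tau$. By Lemma 2, for large $n$ the orbit of $u_{L,n}$ stays in the coordinate neighbourhood of $e$ after time $\tau$.

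On that orbit $x_+=0$, and $\xi$ converges to $\xi(e_n)$, a repelling zero of $g$. Hence $\xi$ is constant on it. Passing to the limit gives $u_L\in W^-(e)$.

Reversing $y$, a depinning state has $u_R\in W^+(e)$. A state with both properties therefore lies over $\mathcal T_p$. ∎

## VI. Uniqueness of the stationary current

The density is not continuous in the boundary data, because a shock can cross the system. The current is, and the next estimate shows this uniformly in $T$.

**Lemma 3.** *Let $U\subset\Omega$ be compact and convex, and assume one of the following.*

*(1) $U$ is a sufficiently small ball around a given point $u_0$.*

*(2) $K=2$, $B$ is diagonal, and both off-diagonal entries of $DF_J$ are negative on $U$ for all $J\in j(U)$.*

*Let $J,\tilde J$ be close enough to $j(U)$ and let $T$ be large enough. Let $u,\tilde u:[0,T]\to U$ be Lipschitz curves with $\dot u=F_J(u)+f$ and $\dot{\tilde u}=F_{\tilde J}(\tilde u)+\tilde f$. Then, with $z=u-\tilde u$,*

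$$|J-\tilde J|\le C\big(|z(0)|+|z(T)|+\|f\|_\infty+\|\tilde f\|_\infty\big). \tag{9}$$

*Proof.* We have

$$\dot z=Mz-B(\tilde u)^{-1}(J-\tilde J)+f-\tilde f,\qquad M(y)=\int_0^1DF_J(\tilde u+\sigma z)\,d\sigma .$$

Let the row vector $\psi$ solve $\dot\psi=-\psi M$, and put $\bar\psi=\int_0^T\psi B(\tilde u)^{-1}dy$. Integrating the derivative of $\psi z$ gives

$$\bar\psi\,(J-\tilde J)=\psi(0)z(0)-\psi(T)z(T)+\int_0^T\psi\,(f-\tilde f)\,dy .$$

Since $M$ is bounded, $|\psi(0)|+|\psi(T)|\le C\int|\psi|$. It therefore suffices to find $K$ solutions with $\int|\psi|\le C$ whose rows $\bar\psi$ form a matrix with uniformly bounded inverse.

*Case (1).* Write $B_0=B(u_0)$, $M_0=B_0^{-1}A(u_0)$ and $M=M_0+R$. Then $|R|$ and $|B(\tilde u)^{-1}-B_0^{-1}|$ are at most $\theta$, where $\theta$ is as small as we wish. Let $\Pi^\pm$ be the unstable and stable projections of $M_0$. Choose $\kappa>0$ so that its nonzero eigenvalues have $|\mathrm{Re}|>2\kappa$.

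For a row $w=w\Pi^+$, solve

$$\psi(y)=we^{-M_0y}-\int_0^y\psi(t)R(t)\Pi^+e^{-M_0(y-t)}dt+\int_y^T\psi(t)R(t)(1-\Pi^+)e^{M_0(t-y)}dt .$$

The two kernels are bounded by $Ce^{-2\kappa(y-t)}$ and $C$ respectively. The right side is therefore a contraction in the norm $\sup e^{\kappa y}|\psi(y)|$, uniformly in $T$. The fixed point solves $\dot\psi=-\psi M$ and equals $we^{-M_0y}+O(\theta e^{-\kappa y})$. Hence

$$\bar\psi=w\,(M_0|_{\Pi^+})^{-1}B_0^{-1}+O(\theta+e^{-\kappa T}).$$

Reversing $y$ gives the corresponding solutions for $\Pi^-$.

If $M_0$ has a zero eigenvalue, we need one more solution. Put $\psi=\lambda(y)(\ell+\omega(y))$ with $\omega r=0$. The equation becomes

$$\dot\lambda=-\lambda\,(\ell+\omega)Rr,\qquad \dot\omega=-\omega M_0-(\ell+\omega)R+\big[(\ell+\omega)Rr\big](\ell+\omega).$$

The linear part of the second equation is hyperbolic on $\{\omega r=0\}$. The other terms are $O(\theta)$, with Lipschitz constant $O(\theta)$, for $|\omega|\le1$. Integrate the $\Pi^+$ component forward from $0$ and the $\Pi^-$ component backward from $T$. This gives a contraction in the supremum norm, and a solution $\omega=O(\theta)$.

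The factor $\lambda$ keeps its sign. Normalizing $\int\lambda=1$ gives $\bar\psi=\ell B_0^{-1}+O(\theta)$. For small $\theta$ and large $T$, the $K$ rows obtained are close to a fixed basis.

*Case (2).* The entries of $M$ are bounded, and $M_{12},M_{21}\le-c$. The ratio $\nu=\psi_2/\psi_1$ satisfies

$$\dot\nu=-M_{12}+(M_{11}-M_{22})\nu+M_{21}\nu^2 .$$

For a fixed small $b>0$, the right side is positive at $\nu=\pm b$ and negative at $\nu=\pm1/b$. So $[b,1/b]$ is invariant forward in $y$, and $[-1/b,-b]$ is invariant backward.

Take the solutions with $\psi(0)\propto(1,1)$ and $\psi(T)\propto(1,-1)$, each normalized by $\int|\psi|=1$. The matrix $B$ is diagonal and positive. The two rows $\bar\psi$ therefore lie in fixed compact subsets of two adjacent open quadrants, and are uniformly independent. ∎

By (8), the lemma applies to two profiles in $U$ with the same data when $T$ is large. They have the same current, and so they coincide.

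It also applies to chains in $U$. Near each plateau, replace the chain by a slow straight motion to the plateau, a pause, and a slow straight motion away from it. This gives a curve in $U$ with the same ends, any sufficiently large duration $T$, and arbitrarily small $\|f\|_\infty$. Hence any two states with chains in $U$ satisfy

$$|J-\tilde J|\le C\big(|u_L-\tilde u_L|+|u_R-\tilde u_R|\big). \tag{10}$$

To prove Proposition II(i), take $U$ as in case (1), inside the interior of $Q$. Choose a ball $V$ so small that all profiles and chains with ends in $V$ lie in $U$. These data are confined, so profiles exist by Sec. V C, and states exist by Lemma 2.

Uniqueness and the Lipschitz bound have just been shown. Convergence follows from Lemma 2 and the uniqueness of the state. If no speed vanishes at $u_0$, then $j$ is injective near $u_0$, so there is one plateau.

## VII. Scalar mechanism underlying first and second order BDPTs

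We now prove the rest of Proposition II, in the coordinates of Sec. V B. The base point is $u_L=u_R=u_0$, $J=j(u_0)$.

### A. Reduction to one dimension

A chain near $u_0$ exists if and only if

$$x_+(u_L,J)=0,\qquad x_-(u_R,J)=0, \tag{11}$$

and the scalar equation $\dot\xi=g(\xi,J)$ has a chain from $\xi(u_L,J)$ to $\xi(u_R,J)$.

Every density $e$ near $u_0$ is a zero of $F_{j(e)}$, so $x_\pm(e,j(e))=0$. Differentiation at the base point gives $(\partial_Jx_\pm)A=-\Pi^\pm$. The range of $A$ is $\ker m$. It follows that the $K-1$ equations (11), together with $mJ=\mu$, have an invertible $J$-derivative. They determine $J=J(\mu)$, which also depends on the boundary data.

At the base point $\partial_\xi g=0$ and $\partial_Jg=-\ell B^{-1}=-m$. Hence $g(\xi,J(\mu))$ is strictly decreasing in $\mu$. It has the sign of $\phi(\xi)-\mu$ for a function $\phi$, with $\phi'(0)=0$ at the base point.

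Let $e(t)$ be the point with coordinates $(0,t,0)$ for the current $J(\phi(t))$. It is a zero of the corresponding field, so $\phi(t)=m\,j(e(t))$. At the base point $e'(0)=r$. In general $\phi'(t)$ has the sign of $\partial_\xi g$, which is that of $c_p(e(t))$.

Put $\xi_L(\mu)=\xi(u_L,J(\mu))$. The function $t-\xi_L(\phi(t))$ has derivative close to $1$. Let $t_L$ be its unique zero, and define $\xi_R$ and $t_R$ in the same way. Whenever $\phi(t)=\mu$,

$$\operatorname{sgn}\big(t-\xi_L(\mu)\big)=\operatorname{sgn}(t-t_L),\qquad \operatorname{sgn}\big(t-\xi_R(\mu)\big)=\operatorname{sgn}(t-t_R). \tag{12}$$

### B. The extremal principle

Suppose that $t_R\le t_L$, and let $\mu$ be the maximum of $\phi$ on $[t_R,t_L]$. By (12), the solutions of $\phi=\mu$ in $I=[\xi_R(\mu),\xi_L(\mu)]$ are exactly the maximizers. In particular $I$ is not empty.

We claim that $\phi\le\mu$ on $I$. Suppose that $\phi(t)>\mu$ for some $t\in(t_L,\xi_L(\mu)]$. Then $\phi(t')=\mu$ for some $t'\in[t_L,t)$. By (12), $t'\ge\xi_L(\mu)\ge t$, a contradiction. The part of $I$ below $t_R$ is treated in the same way.

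Thus $g\le0$ on $I$. The scalar equation has a chain from $\xi_L(\mu)$ down to $\xi_R(\mu)$, whose plateaus are the maximizers. It gives a state, which is the only one by part (i). All chains of this state stay near $u_0$, so they reduce to the same scalar chain. For $t_L\le t_R$, reverse the inequalities. This proves (4).

For the current $j(e_L)$, the point $e_L$ shares the coordinates $\xi$ and $x_+$ with $u_L$, and the coordinate $x_-$ with $u_R$. To first order, therefore,

$$(\Pi^0+\Pi^+)(e_L-u_L)=0,\qquad \Pi^-(e_L-u_R)=0 .$$

Also $e_L=u_L$ exactly when $u_L=u_R$. These two facts give the first formula in (5), and the second is symmetric. Part (ii) follows.

### C. The phase diagram

Assume that $\nabla c_p\cdot r=1$. Differentiate the eigenvalue equation for $c_p$ in the direction $r$ and multiply by $m$. At the base point this gives

$$\phi''(0)=m\,D^2j(r,r)=(mr)\,\nabla c_p\cdot r=mr>0 .$$

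So $\phi$ has a unique nondegenerate minimum $t_0$, and $e(t_0)\in\Sigma_p$. By Taylor's formula,

$$\phi(t)=\phi(t_0)+\tfrac12(mr)\chi(t)^2,$$

where $\chi$ is increasing in $t$ and $C^2$ in $t$ and the boundary data. For $t=O(\delta)$, both $\chi(t)$ and $c_p(e(t))$ equal $t-t_0+O(\delta^2)$.

Define $\alpha=\chi(t_L)$ and $\beta=\chi(t_R)$. They agree when $u_L=u_R$, since then $t_L=t_R$. By (5), their differentials take the values $(1,0)$ on $(du_L,du_R)=(r,0)$ and $(0,1)$ on $(0,r)$, so they are independent.

Principle (4) now asks for the maximum of $\chi^2$ on $[\beta,\alpha]$, or its minimum on $[\alpha,\beta]$. This gives the table and (6). ∎

## VIII. Model of interacting lanes

Consider $K$ lanes side by side, with $\Omega=(0,1)^K$ and

$$j_k=u_k(1-u_k)g_k,\qquad g_k=1-\gamma_{k-1}u_{k-1}-\gamma_ku_{k+1},\qquad B=\mathrm{diag}(g_1,\dots,g_K).$$

Here $\gamma_0=\gamma_K=0$, the other $\gamma_k$ are positive, and $\gamma_{k-1}+\gamma_k<1$. For $K=2$ and $\gamma=\gamma_1$ this is the two-chain model of [5,19]. The matrix $B$ comes from expanding the mean current across a bond to first order in the lattice spacing.

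**Proposition IV.** *For every $K$ the model satisfies (A1) and (A2). Every compact set of boundary data is confined in a suitable $Q$, so Proposition I applies at any amplitude.*

*For $K=2$, all boundary data in $(0,1)^4$ have exactly one state, with a locally Lipschitz current. For small $\varepsilon$, uniformly on compact sets of data, the profile is unique and converges as in Proposition II(i).*

*Proof.* Take $\eta=\sum_k[u_k\ln u_k+(1-u_k)\ln(1-u_k)]$. Then $SB$ is diagonal and positive. The matrix $SA$ is symmetric and tridiagonal, with off-diagonal entries $-\gamma_k\neq0$. So (A2) holds, and the speeds are real and distinct.

The equation $j(u)=J$ requires $J_k>0$ and reads

$$\gamma_ku_{k+1}=1-\gamma_{k-1}u_{k-1}-\frac{J_k}{u_k(1-u_k)} .$$

For $k<K$ this expresses $u_{k+1}$ as a rational function of $u_1$. The degrees satisfy $d_{k+1}\ge2d_k-d_{k-1}$ with $d_0=0$ and $d_1=1$, so they increase strictly. For $k=K$ the right side is then a nonconstant rational function of $u_1$, which must vanish. There are only finitely many solutions, which proves (A1).

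For confinement, let the data lie in $[a,1-a]^K$ with $0<a<\frac12$. Let $g_*>0$ be a lower bound for all $g_k$, and choose $0<b<g_*a(1-a)$. A profile obeys

$$\dot u_k=u_k(1-u_k)-J_k/g_k .$$

Suppose that $u_k$ leaves $(b,1-b)$. At an interior extremum outside this interval, $J_k=g_ku_k(1-u_k)\le b$. Then $\dot u_k>0$ whenever $u_k=a$ or $u_k=1-a$. So $u_k$ can neither fall below $a$ nor return from above $1-a$, a contradiction. We may take $Q=[b,1-b]^K$.

For $K=2$, the off-diagonal entries of $DF_J$ are $-\gamma J_1/g_1^2$ and $-\gamma J_2/g_2^2$. They are negative for $J\in j(Q)$. Case (2) of Lemma 3 applies with $U=Q$, and the conclusions follow as in Sec. VI. ∎

**Reversal of the minimal paths.** Take $K=2$ and $\gamma=\frac12$, the values used in [5]. The curve $\Sigma_1$ meets the boundary of the square transversally at $(\frac12,0)$. There

$$A=\begin{pmatrix}0&-1/8\\0&3/4\end{pmatrix},\qquad B^{-1}A=\begin{pmatrix}0&-1/8\\0&1\end{pmatrix},\qquad \nabla\det A=\left(-\tfrac32,-\tfrac1{16}\right).$$

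Since $c_1=\det A/c_2$,

$$\nabla c_1=\left(-2,-\tfrac1{12}\right),\qquad r=\left(-\tfrac12,0\right)^T,\qquad \ell=\left(-2,-\tfrac14\right).$$

For $d=(1,-12)^T$ we find $\nabla c_1\cdot d=-1$ and $\ell d=1$. Genuine nonlinearity and both signs persist at nearby interior points $u_0\in\Sigma_1$.

Take $u_I=u_0-\delta d/2$ and $u_F=u_0+\delta d/2$ with $\delta$ small. By Proposition III, the density is continuous along the whole Ph1 path and jumps on the Ph2 path. This contradicts both propositions of [5]. All the inequalities used are strict, so the same happens for an open set of endpoints.

**Dependence on the diffusion matrix.** If $B$ is replaced by the identity, then $\ell=(-2,-\frac13)$, and the reversal above persists. Now take $d=(1,-7)^T$, for which $\nabla c_1\cdot d<0$. We get $\ell d=-\frac14$ for the lane matrix $B$, but $\ell d=\frac13$ for the identity.

The same flux and the same path thus give transitions of different order. No rule that uses only the flux and the reservoir densities can give the phase diagram for all diffusion matrices. In particular, the Riemann rule of [7], applied to the reservoir densities, does not extend to general non-commuting $B$.

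**A jump across two levels.** For $K=2$ the line $u_1=u_2=v$ is invariant under $F_J$ when $J_1=J_2$. On it the flux is $h(v)=v(1-v)(1-\gamma v)$, which has a single maximum in $(0,1)$. By uniqueness, symmetric data select the state given by the scalar extremal principle for $h$.

Take a symmetric Ph1 path from $v_I$ near $0$ to $v_F$ near $1$, with $h(v_F)<h(v_I)$. The bulk density jumps once, from $v_I$ to the other root of $h(v)=h(v_I)$. This jump leads directly from $G_0$ to $G_2$, which was excluded in [5]. So one coexistence state can serve for two levels of the hierarchy, even under strict hyperbolicity.

## IX. Conclusions

The hierarchy of BDPTs follows from entropy production and a connectedness argument. Each characteristic speed changes sign either at a coexistence state or through a pinned phase. For nearby reservoirs, the boundary layers reduce the $K$-species problem exactly to a scalar extremal principle.

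The effective reservoir densities in this principle are set by the spectral projections of $B^{-1}A$. The sequence in which the reservoirs are moved therefore does not by itself fix the order of a transition. Near a genuinely nonlinear point the order is decided by the sign of $\ell(u_R-u_L)$.

Uniqueness for $K\ge3$ and distant reservoirs remains open in the lane model. It should not be expected from entropy alone, in view of the numerical counterexamples for gas dynamics in [10]. Dynamical stability of the selected states, and their derivation from the lattice dynamics, are further problems.
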